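\documentclass[pre,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\begin{document}
\title{How fast a noisy quantum refrigerator can approach absolute zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic Otto refrigerator with Gaussian phase and amplitude noise is
optimized over all frequency protocols as the cold bath approaches absolute
zero. Without noise, the reachable temperature is known to fall exponentially
with the duration $\tau$ of the expansion. We prove that noise of any fixed
strength replaces this behavior by $T_c\propto\tau^{-3/2}$, and that at fixed
heat conductances the maximal cooling power vanishes as $T_c^{5/3}$. The upper
and lower bounds agree in their prefactors, involve no expansion in the noise,
and cover cycles with incomplete thermalization. The prefactors contain two
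constants. One is the value of a one-dimensional variational problem, which we
bound for all noise strengths and solve for one ratio between them. The other is
the excitation that remains when time is unlimited, which we evaluate when phase
noise dominates.
\end{abstract}
\maketitle

\section{The system}

A quantum Otto refrigerator lifts heat from a bath at temperature $T_c$ to a
bath at $T_h$ by periodically opening and closing a trap \cite{njp,rezek,review}.
We take independent particles in a harmonic trap and use units $\hbar=k_B=m=1$,
\beq
\hat H=\tfrac12\hat P^2+\hat V,\qquad \hat V=\tfrac12k(t)\hat Q^2,\qquad
k=\omega^2 .
\eeq
The cycle has four segments.

- {\it Hot isochore:} at frequency $\omega_h$ the medium relaxes toward $T_h$
with heat conductance $\Gamma_h$.

- {\it Expansion adiabat:} the baths are removed and the frequency is brought to
$\omega_c$ in a time $\tau$.

- {\it Cold isochore:} at frequency $\omega_c$ the medium relaxes toward $T_c$
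with conductance $\Gamma_c$ and absorbs the heat $\mathcal Q_c$.

- {\it Compression adiabat:} the frequency returns to $\omega_h$.

On the adiabats we use the noise model of Torrontegui and Kosloff \cite{TK}. An
observable with no explicit time dependence obeys
\beq
\label{master}
\frac{d\hat A}{dt}=i[\hat H,\hat A]-\gamma_p[\hat H,[\hat H,\hat A]]
-\gamma_a[\hat V,[\hat V,\hat A]].
\eeq
The constants $\gamma_p,\gamma_a\ge0$ are times that measure the phase and the
amplitude noise. Unless stated otherwise we assume only that
$\gamma=\gamma_a+\gamma_p>0$. A {\it protocol} is any measurable function with
$0\le\omega(t)\le\omega_h$. Jumps are allowed, also at the ends of a segment.
The cooling power $\mathcal R$ of a periodic cycle is $\mathcal Q_c$ divided by
the period. In low temperature limits we keep $\omega_h$, $T_h$, the
conductances and the noise fixed.

The noiseless problem is well understood. Frictionless expansions with constant
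$\mu=\dot\omega/\omega^2$ take a time $\tau\propto\omega_c^{-1}$. A three-jump
protocol takes $\tau\propto\omega_c^{-1/2}$ and gives
$\mathcal R\propto T_c^{3/2}$ \cite{rezek,salamon}. A time of order
$\ln(1/\omega_c)$ suffices if the trap may become repulsive \cite{hoffmann}.
Stefanatos showed that it also suffices for a confining trap, so that the
reachable temperature is exponentially small in $\tau$ \cite{stef17}.

Less is known with noise. In Ref.~\cite{TK} the constant $\mu$ family was treated
by a Magnus expansion. The conclusion was that $T_c\to0$ remains possible, and
the effect of noise on the optimal protocols was left as an open question.
Stefanatos \cite{stef14} optimized the same model numerically at
$\omega_h/\omega_c=3$ and proved that pure phase noise is harmless when time is
unlimited. Control noise has since been studied in Otto engines \cite{mckeever},
and clock noise in shortcuts to adiabaticity \cite{perna}. A
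protocol-independent cooling limit has been found for a Brownian particle
\cite{odajima}, where it is caused by permanent contact with a bath. To our
knowledge, the optimal low temperature scaling under Eq.~(\ref{master}) has not
been determined. We obtain it in Eqs.~(\ref{main}), (\ref{Tmin}) and
(\ref{power}).

\section{Equations of motion}

Let $x=\langle\hat Q^2\rangle$, $y=\langle\hat P^2\rangle$ and
$z=\frac12\langle\hat Q\hat P+\hat P\hat Q\rangle$. We call the matrix $\Sigma$
below the state and define
\beq
\Sigma=\begin{pmatrix}x&z\\ z&y\end{pmatrix},\qquad C=\det\Sigma,\qquad
N=\sqrt C .
\eeq
Here $C\ge1/4$ is the Casimir companion \cite{boldt}. On the adiabats
Eq.~(\ref{master}) gives \cite{stef14}
\begin{align}
\dot x&=2z+2\gamma_p(y-kx),\nonumber\\
\dot y&=-2kz-2\gamma_pk(y-kx)+2\gamma_ak^2x,\label{xyz}\\
\dot z&=y-kx-4\gamma_pkz,\nonumber
\end{align}
and therefore
\begin{align}
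\dot C&=2\gamma_a(kx)^2+2\gamma_pG,\label{Cdot}\\
G&=(y-kx)^2+4kz^2=(y+kx)^2-4kC.\nonumber
\end{align}
The two forms of $G$ show that $C$ cannot decrease, whatever the sign of $k$.
Hence the linear propagator $\mathcal U_t$ of Eq.~(\ref{xyz}) maps positive
matrices to positive matrices and preserves matrix inequalities.

For smooth protocols it is convenient to use $h=(y/\omega+\omega x)/2$,
$l=(y/\omega-\omega x)/2$ and the time $d\theta=\omega\,dt$. The energy is then
$\omega h$, we have $C=h^2-l^2-z^2$, and
\begin{align}
dh/d\theta&=-\mu l+\gamma_a\omega(h-l),\nonumber\\
dl/d\theta&=-\mu h-2z+\gamma_a\omega(h-l)-4\gamma_p\omega l,\label{hlz}\\
dz/d\theta&=2l-4\gamma_p\omega z .\nonumber
\end{align}
These are equivalent to the equations of Ref.~\cite{TK}.

The equilibrium state of bath $j=h,c$ is
\beq
\Sigma_j=N_j\,{\rm diag}(\omega_j^{-1},\omega_j),\qquad
N_j=\tfrac12\coth\frac{\omega_j}{2T_j}.
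\eeq
An isochore of duration $t$ acts as \cite{njp,TK}
\beq
\label{iso}
\Sigma\mapsto r\tilde\Sigma+(1-r)\Sigma_j,\qquad r=e^{-\Gamma_jt},
\eeq
where $\tilde\Sigma$ is $\Sigma$ after free oscillation at $\omega_j$. It has the
same energy and the same $N$ as $\Sigma$.

The subscript $f$ marks the end of the expansion, where the energy is
$E_f=(y_f+\omega_c^2x_f)/2$. For an expansion that starts from $\Sigma_h$, the
adiabaticity measure of Ref.~\cite{TK} is given by
\beq
1+\delta=\frac{E_f}{N_h\omega_c}.
\eeq

We shall need one estimate for the ramp $\omega=\omega_1/(1+\omega_1t)$ with
$\omega_1\le\omega_h$, which has $\mu=-1$. The noiseless part of Eq.~(\ref{hlz})
then has eigenvalues $0,\pm i\sqrt3$, so its propagator is bounded. The noise
terms are proportional to $\omega$, and $\int_0^\infty\omega\,d\theta=\omega_1$.
Gronwall's inequality and $dC/d\theta\le8\gamma\omega h^2$ give, for all $t\ge0$,
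\beq
\label{ramp}
h(t)\le c\,h(0),\qquad C(t)-C(0)\le c\,\gamma\omega_1h(0)^2,
\eeq
where $c$ depends only on $\gamma\omega_h$. Both $\omega x$ and $y/\omega$ lie
between $C/2h$ and $2h$. Along the ramp they therefore stay between two positive
constants, and $z$ stays bounded.

\section{Effect of noise}

\subsection{Unlimited time}

Let $n(\rho)$ be the infimum of $N$ over all states that have $xy^3\le\rho$ and
can be reached from $\Sigma_h$ by some protocol. It does not decrease as $\rho$
decreases. It is bounded, because $xy^3\to0$ along the ramp (\ref{ramp}). We may
thus define the {\it noise floor} $\delta_*\ge0$ by
\beq
\label{floor}
N_*=N_h(1+\delta_*)=\lim_{\rho\to0}n(\rho).
\eeq
Every expansion has $h_f\ge N_f$ and $x_fy_f^3\le16h_f^4\omega_c^2$, so
$\liminf\delta\ge\delta_*$ when $\omega_c\to0$. Section~\ref{attain} shows that
$\delta_*$ is approached. It is therefore the limiting value of the least
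possible $\delta$. For $\gamma_a=0$ it vanishes, by the result of
Ref.~\cite{stef14} that $\delta$ can be made arbitrarily small at fixed
$\omega_c$.

In the rest of this subsection both noises are present. Put
$\epsilon=\sqrt{\gamma_a/\gamma_p}$ and
\beq
F(\omega)=\arsinh(2\gamma_p\omega),\qquad \Delta=F(\omega_h)-F(\omega_c).
\eeq
To bound $\delta$ from below we introduce the effective frequency $W=y/N$,
together with $p=kx/y$, $\tan\phi=z/N$ and
$g=[(p-\cos2\phi)^2+\sin^22\phi]^{1/2}$. Equations (\ref{xyz}) and (\ref{Cdot})
become
\begin{align}
\nu\equiv\dot N/N={}&W^2(\gamma_ap^2+\gamma_pg^2),\label{nu}\\
-\dot y/y={}&Wp\sin2\phi+2\gamma_pW^2p(1-p)\cos^2\phi\nonumber\\
&-2\gamma_aW^2p^2\cos^2\phi.\label{ydot}
\end{align}
We drop the last term. The second term is not positive for $p\ge1$. For $p<1$ we
use
$(1-p)\cos^2\phi\le|p-\cos2\phi|+\frac12\sin^22\phi$.
In both cases the Cauchy--Schwarz inequality gives
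\beq
-\dot y/y\le Wpg\sqrt{1+4\gamma_p^2W^2}+\gamma_pW^2g^2 .
\eeq
By Eq.~(\ref{nu}), neither $2\epsilon\gamma_pW^2pg$ nor $\gamma_pW^2g^2$ exceeds
$\nu$. Since $-\dot W/W=\nu-\dot y/y$ and
$WF'(W)=2\gamma_pW/\sqrt{1+4\gamma_p^2W^2}\le1$, we obtain
$-dF(W)/dt\le(\epsilon^{-1}+2)\nu$. Integration from $\Sigma_h$ yields
\beq
\label{NW}
\ln\frac{N}{N_h}\ge\bar\epsilon\,[F(\omega_h)-F(W)],\qquad
\bar\epsilon=\frac{\epsilon}{1+2\epsilon}.
\eeq
Let $\chi=\ln(W_f/\omega_c)$. From $x_f\ge C_f/y_f$ we have
$h_f\ge N_f\cosh\chi$. Also $F(W_f)\le F(\omega_c)+|\chi|$. The minimum over
$\chi$ of $\ln\cosh\chi-\bar\epsilon|\chi|$ equals
$-\sum_{j\ge1}\bar\epsilon^{2j}/[2j(2j-1)]$, which is at least
$-\bar\epsilon^2$. Thus every protocol, of any duration, satisfies
\beq
\label{floorlow}
\ln(1+\delta)\ge\bar\epsilon\Delta-\bar\epsilon^2 .
\eeq

For an upper bound consider the protocol
\beq
\label{slow}
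\sqrt{\omega(t)^{-2}+4\gamma_p^2}=\sqrt{\omega_h^{-2}+4\gamma_p^2}+\epsilon t .
\eeq
It has $\mu=-\epsilon\sqrt{1+4\lambda^2}$, where $\lambda=\gamma_p\omega$. The
idea of adapting the speed of an adiabatic path to the local dephasing is found
in Ref.~\cite{avron}. We let $\epsilon\to0$ at fixed $\gamma_p\omega_h$, and all
estimates are uniform in $\omega_c$. Define
\beq
\Psi=h+\alpha l+\beta z,\qquad
(\alpha,\beta)=\frac{\epsilon\,(\lambda,-\frac12)}{\sqrt{1+4\lambda^2}} .
\eeq
The coefficients are chosen so that the terms of first order in $\epsilon$ cancel
in Eq.~(\ref{hlz}), which leaves
\beq
\label{Psi}
\frac{d\Psi}{d\theta}=\epsilon^2\lambda[2h-l+\alpha(h-l)]
+l\frac{d\alpha}{d\theta}+z\frac{d\beta}{d\theta}.
\eeq
Because $d\lambda/d\theta=\mu\lambda$, the last two derivatives are
$O(\epsilon^2\lambda)$ and $\int2\epsilon^2\lambda\,d\theta=\epsilon\Delta$.
Moreover $|\Psi-h|\le\frac\epsilon2\sqrt{l^2+z^2}\le\frac\epsilon2h$. A first
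integration of Eq.~(\ref{Psi}) gives $h=N_h[1+O(\epsilon)]$ throughout. Then
$l^2+z^2\le h^2-N_h^2=O(\epsilon)h^2$, and Eq.~(\ref{Psi}) improves to
$d\ln\Psi/d\theta=2\epsilon^2\lambda[1+O(\sqrt\epsilon)]$. Hence
$\ln(1+\delta)=\epsilon\Delta+O(\epsilon^{3/2})$ for this protocol. Comparison
with Eq.~(\ref{floorlow}) gives the optimum over all protocols,
\beq
\label{floorsharp}
\inf\ln(1+\delta)=\epsilon\Delta+O(\epsilon^{3/2}).
\eeq
The condition $xy^3\to0$ forces $W\to0$, and it holds along Eq.~(\ref{slow}) as
$t\to\infty$. With Eq.~(\ref{NW}) the floor therefore obeys
\beq
\label{floorvalue}
\bar\epsilon F(\omega_h)\le\ln(1+\delta_*)\le\epsilon F(\omega_h)
+O(\epsilon^{3/2}).
\eeq
For $\gamma_p\omega_h\ll1$ we have
$\epsilon\Delta\approx2\sqrt{\gamma_a\gamma_p}(\omega_h-\omega_c)$. This is the
smallest sum of the two first order estimates of Ref.~\cite{TK}.
Equation~(\ref{floorsharp}) extends that value to finite $\gamma_p\omega_h$ and
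shows that no protocol improves on it at leading order in $\epsilon$.

\subsection{Cost of a width profile}

A time limit adds a second loss, which depends on how the width of the cloud
grows. We call {\it profile} a continuous concave function $q$ on $[0,1]$ with
$q(0)=0$, $q(1)=1$ and $q'(1)=0$, whose second (weak) derivative is square
integrable on every interval $[a,1]$ with $a>0$. Define
\beq
\label{J}
J[q]=\int_0^1\!\big[\gamma_a(qq'')^2+\gamma_p(q'^2-qq'')^2\big]ds,
\eeq
and let $J$ be the infimum of $J[q]$ over all profiles.

Suppose $J[q]<\infty$, and write $A=\int q^2q''^2$ and $B=\int q'^4$. Since
$qq''\le0$, we have $\gamma A\le J[q]$. Integrate
$(qq'^3)'=q'^4+3qq'^2q''$ over $[a,1]$ and use $qq'^3\ge0$. The Cauchy--Schwarz
inequality gives $\int_a^1q'^4\le9A$, so $B\le9A<\infty$. Concavity now implies
\beq
\label{tip}
q(a)q'(a)^3\le\int_0^aq'^4\,ds\to0\qquad(a\to0).
\eeq
It follows that $\int qq'^2q''=-B/3$, and hence
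\begin{align}
J[q]&=\gamma S+\tfrac13(4\gamma_p-\gamma_a)B,\label{JS}\\
S&=A+\tfrac13B=\tfrac14\int_0^1[(q^2)'']^2ds.\nonumber
\end{align}
By Eq.~(\ref{tip}), $(q^2)'$ vanishes at $s=0$, as it does at $s=1$. Thus
$\int(1-2s)(q^2)''ds=2$, and the Cauchy--Schwarz inequality gives $S\ge3$.
Equality holds for the profile
\beq
\label{q0}
q_0=s\sqrt{3-2s},\qquad -\frac{q_0''}{q_0}=\frac{3(2-s)}{s(3-2s)^2},
\eeq
which has $B=\frac{27}{2}-\frac{81}{8}\ln3$. For any profile of finite cost,
Jensen's inequality gives $B\ge1$, and $B\le9A$ gives $B\le9S/4$. Inserting these
facts in Eq.~(\ref{JS}) we find
\begin{align}
J&\ge\min\big\{\tfrac83\gamma_a+\tfrac{13}3\gamma_p,\
\tfrac34\gamma_a+12\gamma_p\big\}>0,\nonumber\\
J&\le2.21\,\gamma_a+6.17\,\gamma_p,\label{Jbounds}\\
J&=15\gamma_p\quad\text{if }\gamma_a=4\gamma_p.\nonumber
\end{align}
In the last case $q_0$ is the minimizer.

\subsection{Lower bound on the final energy}
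\label{lower}

Consider any sequence of expansions with
\beq
\label{regime}
\tau\to\infty,\qquad\omega_c\tau^{3/2}\to w\in[0,\infty).
\eeq
To cover incomplete thermalization later, we allow initial states that satisfy
\begin{gather}
x(0)\le b\,C(0),\qquad\Sigma(0)\ge\tfrac12\Sigma_h,\nonumber\\
N(t)\ge N[\mathcal U_t\Sigma_h]\quad(0\le t\le\tau),\label{hyp}
\end{gather}
with $b=2/(N_h\omega_h)$. The state $\Sigma_h$ satisfies these conditions. We
want to bound $\liminf\tau^{3/2}E_f$ from below. We may pass to subsequences and
assume that $\tau^{3/2}E_f$ converges to a finite limit, so that
$y_f=O(\tau^{-3/2})$.

{\it Rescaling.} Let $s=t/\tau$, $\xi=x_f/\tau^{3/2}$, and
\beq
\sigma=\sqrt{\frac{x}{x_f}},\quad v=\frac{\tau z}{\sqrt{xx_f}},\quad
u=\frac{\tau^2kx}{x_f},\quad\eta=\frac{\tau^2C}{xx_f}.
\eeq
Then $\tau^2y/x_f=v^2+\eta$. With primes for $d/ds$, Eqs.~(\ref{xyz}) and
(\ref{Cdot}) take the exact form
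\begin{align}
\sigma'&=v+\frac{\gamma_p}{\tau}\,\frac{v^2+\eta-u}{\sigma},\label{sig}\\
v'&=\frac{\eta-u}{\sigma}
-\frac{\gamma_p}{\tau}\,\frac{v^2+\eta+3u}{\sigma^2}\,v,\label{vel}\\
C'&=2\xi^2\big\{\gamma_au^2+\gamma_p[(v^2+u-\eta)^2+4v^2\eta]\big\}.\label{cost}
\end{align}
Let $I$ be the integral over $[0,1]$ of the expression in braces. From
$1/x_f\le y_f/C_f$ and the monotonicity of $C$ we get
\begin{gather}
I\le\frac{\tau^3y_f^2}{2C_f}=O(1),\qquad\sigma(0)^2\le b\,y_f\to0,\nonumber\\
v(1)^2+\eta(1)\le\frac{\tau^2y_f^2}{C_f}\to0,\qquad\sigma^2\eta\le\eta(1).
\label{apriori}
\end{gather}

{\it Limiting profile.} Fix $a\in(0,1)$, and let $s_a$ be the last time at which
$\sigma=a$. On $[s_a,1]$ we have $\sigma\ge a$, so $\eta\to0$ uniformly. Since
$u\ge0$ and $\gamma>0$, the bound on $I$ shows that $u$ and $\gamma_pv^2$ are
bounded in $L^2[s_a,1]$. Equation~(\ref{vel}) then has the form $v'=f_1+f_2v$,
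with $f_1$ and $f_2$ bounded in $L^2$. Gronwall's inequality, applied backward
from $s=1$, bounds $v$ uniformly. Consequently $\sigma'$ and $v'$ are bounded in
$L^2[s_a,1]$, and the terms proportional to $\gamma_p/\tau$ tend to zero in that
space.

We now use the Arzel\`a--Ascoli theorem, weak compactness in $L^2$, and a
diagonal argument over $a=\frac12,\frac13,\dots$. Along a subsequence each $s_a$
converges, and the limits decrease to some $s_0\in[0,1)$. On compact subsets of
$(s_0,1]$,
\beq
\sigma\to q,\quad v\to q'\ \text{uniformly},\quad u\to-qq''\ \text{weakly},
\eeq
for a positive function $q$. It is concave because $u\ge0$. It has $q(1)=1$ and
$q'(1)=0$, so it is nondecreasing. It equals $a$ at $\lim s_a$, so $q\to0$ at
$s_0$. Thus $q$ becomes a profile when $[s_0,1]$ is stretched to $[0,1]$.

Let $J_{s_1}$ be the integral (\ref{J}) for this $q$, taken over $[s_1,1]$ only.
The $L^2$ norm is weakly lower semicontinuous. Hence the part of $I$ that comes
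from $[s_1,1]$ has lower limit at least $J_{s_1}$. As $s_1$ decreases to $s_0$,
\beq
J_{s_1}\to J_{s_0}\ge\frac{J}{(1-s_0)^3}\ge J .
\eeq
In particular $J_{s_0}<\infty$ and $\liminf I\ge J>0$. Since
$N_h^2+2\xi^2I\le C_f\le x_fy_f=O(\xi)$, the number $\xi$ stays bounded and away
from zero. We may assume that it converges, and we write $\xi$ for its limit.

{\it The two losses add.} At a fixed $s_1>s_0$,
\beq
xy^3\to\xi^4\,[q(s_1)q'(s_1)^3]^2 .
\eeq
Given $\rho>0$, Eq.~(\ref{tip}) makes this limit smaller than $\rho/16$ when
$s_1$ is close to $s_0$. By Eq.~(\ref{hyp}) we have
$\mathcal U_t\Sigma_h\le2\Sigma(t)$. For large $\tau$ the state
$\mathcal U_t\Sigma_h$ therefore has $xy^3\le\rho$ at $t=s_1\tau$, and the last
condition in Eq.~(\ref{hyp}) gives $N(s_1\tau)\ge n(\rho)$. Integrating
Eq.~(\ref{cost}) from $s_1$ to $1$ we find
$\liminf C_f\ge n(\rho)^2+2\xi^2J_{s_1}$. We let $s_1\to s_0$ and then
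$\rho\to0$, which gives
\beq
\liminf C_f\ge N_*^2+2J\xi^2 .
\eeq
Finally $2E_f\ge C_f/x_f+\omega_c^2x_f$, so
\begin{align}
\liminf\tau^{3/2}E_f&\ge\frac12\Big[\frac{N_*^2}{\xi}+(2J+w^2)\xi\Big]\nonumber\\
&\ge N_*\sqrt{w^2+2J}.\label{lowerbound}
\end{align}

\subsection{A protocol that attains the bound}
\label{attain}

We prescribe the width and read off the frequency, as in the inverse engineering
of Ref.~\cite{chen}. Fix $\xi>0$, a small $\rho>0$, and a profile of finite cost.

At an arbitrarily small increase of $J[q]$ we may assume that $q'>0$ on $[0,1)$
and that $q$ is linear near zero. A final flat part can be removed, and
stretching the remainder to $[0,1]$ lowers the cost. The part before $s=a$ can be
replaced by the tangent at $a$, continued back to its zero. The new piece lasts
$q(a)/q'(a)$ and costs $\gamma_pq(a)q'(a)^3$. Both tend to zero with $a$, the
latter by Eq.~(\ref{tip}), and we rescale time to $[0,1]$ again.

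Now $K=-q''/q$ is nonnegative and square integrable. We extend it by $K=1$ on
$(1,2]$, where $q=\cos(s-1)$. The protocol starts from $\Sigma_h$ and has three
stages.

(i) Apply a protocol, independent of $\tau$, that reaches a state with
$xy^3\le\rho$ and $N\le N_*+\rho$. It exists by Eq.~(\ref{floor}).

(ii) Apply the ramp (\ref{ramp}) with $\omega_1=\sqrt{y/x}\le4\sqrt\rho$. Here
$\omega_1h(0)^2=\sqrt{xy^3}\le\sqrt\rho$, so $C$ grows by $O(\sqrt\rho)$. Stop
when $y=\xi q'(0)^2\tau^{-1/2}$. At that point the elapsed time and $x$ are
$O(\tau^{1/2})$, and $z=O(1)$.

(iii) Restart the clock and apply $k=\tau^{-2}K_\tau(t/\tau)$, where
$K_\tau=\min\{K,\omega_h^2\tau^2\}$.

In the last stage the variables
$(X,Y,Z)=\xi^{-1}(\tau^{-3/2}x,\tau^{1/2}y,\tau^{-1/2}z)$ obey a linear system in
$s$. Because $K\in L^2$, its coefficients converge in $L^1[0,2]$ to those of
\beq
X'=2Z,\qquad Y'=-2KZ,\qquad Z'=Y-KX .
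\eeq
The initial data converge to $(0,q'(0)^2,0)$. Hence
$(X,Y,Z)\to(q^2,q'^2,qq')$ uniformly. Since $qq'$ changes sign at $s=1$, $Z$ has
a zero at a time $s\to1$. We end the expansion there by jumping to $\omega_c$.

Then $y_f=C_f/x_f$ exactly, and $x_f/\tau^{3/2}\to\xi$. By Eq.~(\ref{Cdot}) the
growth of $C$ in stage (iii) tends to $2\xi^2J[q]$. Thus
\beq
\limsup2\tau^{3/2}E_f\le\frac{N_*^2+O(\sqrt\rho)}{\xi}+(2J[q]+w^2)\xi .
\eeq
The three stages take a time $\tau[1+o(1)]$. Running the construction with
$(1-\rho)\tau$ in place of $\tau$ keeps the duration below $\tau$. We choose
$\xi=N_*/\sqrt{w^2+2J}$ and let $\rho\to0$ and $J[q]\to J$. This reproduces the
right side of Eq.~(\ref{lowerbound}). Replacing $k$ by $\max\{k,\omega_c^2\}$
changes none of the limits, since $\omega_c\tau\to0$. The customary constraint
$\omega\ge\omega_c$ can therefore be imposed as well.

Let $E_{\min}(\tau,\omega_c)$ be the infimum of $E_f$ over all protocols that
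start from $\Sigma_h$ and last at most $\tau$. A shorter protocol can be extended
to duration $\tau$ by waiting at $\omega_c$. This multiplies its energy by at most
$\exp(2\gamma_a\omega_c^2\tau)\to1$, so Eq.~(\ref{lowerbound}) applies to
$E_{\min}$. We have proved that in the limit (\ref{regime})
\beq
\label{main}
\boxed{\,E_{\min}(\tau,\omega_c)\simeq N_*\sqrt{\omega_c^2+\frac{2J}{\tau^3}}\,}
\eeq
where $\simeq$ means that the ratio of the two sides tends to one. Equivalently,
\beq
\label{deltamin}
1+\delta_{\min}\simeq(1+\delta_*)\sqrt{1+\frac{2J}{\omega_c^2\tau^3}} .
\eeq
For large $w$ this approaches the floor, as announced after Eq.~(\ref{floor}).

A bounded $\delta$ thus requires a time of order $\omega_c^{-2/3}$, and such a
time suffices. Constant $\mu$ frictionless protocols are slower than necessary by
a factor of order $\omega_c^{-1/3}$. The fast noiseless protocols fail: for
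$\tau=O(\omega_c^{-1/2})$, $\delta$ diverges at least as $\omega_c^{-1/4}$. The
asymptotically optimal protocol first lowers the energy to order $\tau^{-1/2}$,
using a vanishing fraction of the time. It then lets the cloud expand and brakes
it gradually, in a smooth version of delta-kick cooling \cite{ammann}. For
$\gamma_a=4\gamma_p$ the limiting shape of $\tau^2\omega^2$ is the second
expression in Eq.~(\ref{q0}).

\subsection{Finite times and repulsive traps}

When both noises are present, the exponent $3/2$ also follows from an inequality
that holds at every $\tau$. Here $k(t)$ may be any bounded function of either
sign. Start from $\Sigma_h$ and put
\beq
f=\frac{y-kx}{N},\qquad\Lambda=\frac1{\gamma_p}+\frac4{\gamma_a},\qquad
\kappa=\ln\frac{N_f}{N_h}.
\eeq
We have $(y-kx)^2\le\Lambda\dot C/2$. For $k\ge0$ this follows from the first
form of $G$. For $k<0$ it follows from the second form and the Cauchy--Schwarz
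inequality applied to $y-kx=(y+kx)-2kx$. Thus $\int f^2dt\le\Lambda\kappa$. Next,
\beq
\frac{d}{dt}\frac zN=f-\Big(4\gamma_pk+\frac{\dot N}{N}\Big)\frac zN .
\eeq
The bracket is nonnegative because $G\ge-4kC$, so $|z|/N\le\int_0^t|f|dt'$. The
equation for $x$ now gives
\begin{align}
\frac{x_f}{N_f}&\le\frac1{\omega_h}+2\int_0^\tau(\tau-t+\gamma_p)|f|\,dt
\nonumber\\
&\le\frac1{\omega_h}+2\sqrt{\kappa\Lambda(\tau+\gamma_p)^3/3}.
\end{align}
With $2E_f\ge N_f^2/x_f$ and $2\sqrt\kappa\,e^{-\kappa}\le1$ we arrive at
\beq
\label{finite}
E_f\ge\frac{N_h/2}{\omega_h^{-1}+\sqrt{\Lambda(\tau+\gamma_p)^3/3}} .
\eeq
Neither a repulsive trap nor an arbitrarily stiff one restores the exponential
law.

\section{Minimal temperature and cooling power}

We turn to an arbitrary periodic cycle with $\mathcal Q_c>0$. A short hot
isochore can leave the medium squeezed, and squeezing might assist the expansion.
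We first show that the conditions (\ref{hyp}) still hold. The tool is Minkowski's
determinant inequality \cite{horn}. For positive $2\times2$ matrices it states
that $N[\Sigma+\Sigma']\ge N[\Sigma]+N[\Sigma']$.

Let $\Sigma_1,\dots,\Sigma_4$ be the states at the start of the expansion, the
cold isochore, the compression and the hot isochore, respectively. By
Eq.~(\ref{iso}),
\beq
\mathcal Q_c=(1-r_c)(E_c-E_f),\qquad E_c=N_c\omega_c .
\eeq
Refrigeration thus requires $r_c<1$ and $N_2\le E_f/\omega_c<N_c$. Minkowski's
inequality gives $N_3\ge r_cN_2+(1-r_c)N_c>N_2$. At every time $t$ of the
expansion we therefore have
\beq
N_4\ge N_3>N_2\ge N(t)\ge N_1 .
\eeq
It follows that $\Sigma_1=r\tilde\Sigma_4+(1-r)\Sigma_h$ with $r<1$. We apply
$\mathcal U_t$, which cannot lower $N$, and use Minkowski's inequality again:
\begin{align}
N(t)&\ge rN_4+(1-r)N[\mathcal U_t\Sigma_h]\nonumber\\
&\ge rN(t)+(1-r)N[\mathcal U_t\Sigma_h].
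\end{align}
This proves the third condition in Eq.~(\ref{hyp}). In particular $N_1\ge N_h$.

Let $\omega_hh_1$ be the energy of $\Sigma_1$. Taking the determinant of
$\Sigma_1-(1-r)\Sigma_h=r\tilde\Sigma_4$ gives
\beq
C_1-2(1-r)N_hh_1+(1-r)^2N_h^2=r^2C_4\ge r^2C_1 .
\eeq
Hence $2N_hh_1\le(1+r)C_1+(1-r)N_h^2\le2C_1$. In the coordinates
$(\sqrt{\omega_h}Q,P/\sqrt{\omega_h})$, $\Sigma_h$ is $N_h$ times the identity,
while $\Sigma_1$ has trace $2h_1$ and determinant $C_1$. The eigenvalues of
$\Sigma_1$ therefore lie between $C_1/2h_1\ge N_h/2$ and $2h_1\le2C_1/N_h$. This
proves the other two conditions.

Now take any sequence of refrigerating cycles with $T_c\to0$. From $N_c>N_h$ we
have the Carnot condition $\omega_c<\omega_hT_c/T_h$. Since $\sinh a\ge a$ for
$a\ge0$,
\beq
\label{Ec}
E_f<E_c\le\sqrt{T_c^2+\omega_c^2/4}=O(T_c).
\eeq
The product $\tau T_c^{2/3}$ stays away from zero. To see this, suppose
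$\tau\le aT_c^{-2/3}$ along a subsequence. Then $\Sigma_1\ge\Sigma_h/2$ implies
$E_f\ge\frac12E_{\min}(aT_c^{-2/3},\omega_c)$. For small $a$, Eq.~(\ref{main})
makes this incompatible with Eq.~(\ref{Ec}).

Define
\beq
T_\tau=N_*\sqrt{2J}\,\tau^{-3/2}.
\eeq
If $\tau T_c^{2/3}\to\infty$, then $T_\tau=o(T_c)$ and
$\mathcal R=o(T_c^{5/3})$. If instead the product is bounded,
Eq.~(\ref{regime}) holds along subsequences. Equation~(\ref{lowerbound}) and
$N_*\ge1/2$ then give $E_f\ge\sqrt{T_\tau^2+\omega_c^2/4}-o(T_c)$. Comparing with
Eq.~(\ref{Ec}) we obtain
\beq
\label{Qbound}
T_\tau\le T_c+o(T_c),\qquad\mathcal Q_c\le T_c-T_\tau+o(T_c).
\eeq

The bound on $\mathcal Q_c$ is attained for every fixed ratio
$T_\tau/T_c\in(0,1)$. Take $\omega_c=T_c^2/T_h$, so that $w=0$. Use an expansion
that attains Eq.~(\ref{main}), a sudden compression, and isochores of duration
$\sqrt{\tau/\omega_h}$. The period is $\tau[1+o(1)]$, and the factors $r$ of both
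isochores vanish faster than any power of $T_c$.

If the cycle starts from $\Sigma_h$, the state that enters the hot isochore has
entries $O(T_c/\omega_c^2)$. The norm of a positive linear map is bounded by a
constant times the norm of its value on $\Sigma_h$. The first three segments thus
form an affine map whose coefficients grow at most as a power of $1/T_c$. With
the hot isochore included, the map is a contraction for small $T_c$, and its fixed
point is $\Sigma_1=\Sigma_h+o(1)$. By positivity $E_f\simeq T_\tau$ on this limit
cycle. Since $E_c\simeq T_c$, we get $\mathcal Q_c\simeq T_c-T_\tau$.

Let $T_{\min}(\tau)$ be the infimum of the temperatures at which some cycle with
expansion time at most $\tau$ refrigerates. We have shown, with $\hbar$ and $k_B$
restored, that as $\tau\to\infty$
\beq
\label{Tmin}
\boxed{\,k_BT_{\min}(\tau)\simeq\hbar N_*\sqrt{2J}\;\tau^{-3/2}\,}
\eeq
The quotient $(T_c-T_\tau)/\tau$ is largest at $T_\tau=2T_c/5$. The supremum of
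the cooling power over $\omega_c$, both protocols and all four durations is
therefore, as $T_c\to0$,
\beq
\label{power}
\boxed{\,\mathcal R_{\max}\simeq\frac35
\left(\frac{2}{25\,\hbar^2JN_*^2}\right)^{1/3}(k_BT_c)^{5/3}\,}
\eeq

The exponent does not depend on taking $\omega_c/T_c\to0$. For any fixed ratio
with $N_c>N_*$, the same construction with a large enough $w$ gives a power of
order $T_c^{5/3}$. The exponent also persists for repulsive traps when both noises
are present. The proof of $\Sigma_1\ge\Sigma_h/2$ did not use the sign of $k$, so
Eqs.~(\ref{finite}) and (\ref{Ec}) give $\mathcal R=O(T_c^{5/3})$ in that case
too.

\section{Conclusions}

The noisy harmonic refrigerator can approach absolute zero, as found in
Ref.~\cite{TK}, and we have determined how fast. Any fixed amount of phase or
amplitude noise turns the exponential law of Ref.~\cite{stef17} into
$T_{\min}\propto\tau^{-3/2}$. The best cooling power scales as $T_c^{5/3}$, so the
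entropy current from the cold bath vanishes at least as fast as $T_c^{2/3}$. This
power exceeds that of the frictionless constant $\mu$ cycles, which is
$O(T_c^2)$, by a factor that diverges as $T_c\to0$. Incomplete thermalization
gives no advantage at leading order.

The constants in these laws are defined exactly by Eqs.~(\ref{floor}) and
(\ref{J}), but we have evaluated them only in part. We know $J$ in closed form for
$\gamma_a=4\gamma_p$ and within the bounds (\ref{Jbounds}) otherwise.
Equation~(\ref{floorvalue}) fixes $N_*$ when phase noise dominates, which is the
regime of the examples in Ref.~\cite{TK}.

Equation~(\ref{main}) does not involve the baths, and the upper bound in
Eq.~(\ref{power}) holds for arbitrary conductances. We attained that bound with
fixed conductances and with no limit on the work input. If $\Gamma_c$ vanishes
faster than $T_c^{2/3}$, the bound $\mathcal R\le\Gamma_cE_c$ is the stronger one.
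The best power at a prescribed coefficient of performance, and the exponents for
colored noise, remain to be found.

\begin{thebibliography}{99}
\bibitem{njp} Y. Rezek and R. Kosloff, New J. Phys. \textbf{8}, 83 (2006).
\bibitem{rezek} Y. Rezek, P. Salamon, K. H. Hoffmann, and R. Kosloff, EPL
\textbf{85}, 30008 (2009).
\bibitem{review} R. Kosloff and Y. Rezek, Entropy \textbf{19}, 136 (2017).
\bibitem{TK} E. Torrontegui and R. Kosloff, Phys. Rev. E \textbf{88}, 032103
(2013); arXiv:1305.5081.
\bibitem{salamon} P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys.
Chem. Chem. Phys. \textbf{11}, 1027 (2009).
\bibitem{hoffmann} K. H. Hoffmann, P. Salamon, Y. Rezek, and R. Kosloff, EPL
\textbf{96}, 60015 (2011).
\bibitem{stef17} D. Stefanatos, {\it An exponential bound in the quest for
absolute zero}, arXiv:1706.07483 (2017).
\bibitem{stef14} D. Stefanatos, Phys. Rev. E \textbf{90}, 012119 (2014);
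arXiv:1401.4145.
\bibitem{mckeever} T. McKeever, O. Diba, and A. Nazir, arXiv:2412.15196 (2024).
\bibitem{perna} G. Perna, F. Centrone, and E. Calzetta, arXiv:2603.11236 (2026).
\bibitem{odajima} H. Odajima, R. Honma, A. Dechant, and T. Van Vu,
arXiv:2612.38915 (2026).
\bibitem{boldt} F. Boldt, J. D. Nulton, B. Andresen, P. Salamon, and K. H.
Hoffmann, Phys. Rev. A \textbf{87}, 022116 (2013).
\bibitem{avron} J. E. Avron, M. Fraas, G. M. Graf, and P. Grech, {\it Optimal
parametrizations of adiabatic paths}, arXiv:1003.2172 (2010).
\bibitem{chen} X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo,
D. Gu\'ery-Odelin, and J. G. Muga, Phys. Rev. Lett. \textbf{104}, 063002 (2010).
\bibitem{ammann} H. Ammann and N. Christensen, Phys. Rev. Lett. \textbf{78}, 2088
(1997).
\bibitem{horn} R. A. Horn and C. R. Johnson, {\it Matrix Analysis}, 2nd ed.
(Cambridge University Press, 2013), Sec.~7.8.
\end{thebibliography}
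\end{document}
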